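# Contractibility of the space of rigid Langlands parameters for $p$-adic general linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Langlands parameter for a $p$-adic general linear group is called rigid if its conormal bundle has an open orbit. Arthur parameters are rigid and the Kashiwara–Saito parameter is not. The reachability conjecture predicts that all rigid parameters arise from an explicit family by mutation. We prove that rigid parameters with real multiplicities and a fixed infinitesimal parameter form a contractible space. It follows that the simplicial complex of rigid parameters is highly connected, and that reachability can fail only at a nonsingular exchange matrix. We also prove the conjecture for every multisegment without repeated segments. Hence the corresponding square-irreducible representations are cluster monomials, as conjectured by Hernandez and Leclerc.

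## 1. Introduction

### 1.1. Background

Let $F$ be a $p$-adic field. Langlands parameters for $\mathrm{GL}_n(F)$ with a given infinitesimal parameter correspond to the orbits $C$ of a group $H$ on a vector space $V$. The ABV-packet of a parameter is defined using the conormal bundle $\Lambda_C$ [CFMMX]. We call the parameter *rigid* if $H$ has an open orbit in $\Lambda_C$.

Parameters of Arthur type are rigid. Cunningham, Fiori and Kitt [CFK] found a non-rigid parameter $\phi_{\mathrm{KS}}$ for $\mathrm{GL}_{16}(F)$ and showed that its ABV-packet contains a second representation $\pi_\psi$, whose parameter is rigid. This leaves the problem of describing all rigid parameters. The same problem arises for parabolic induction. A conjecture of Geiss–Schröer and Lapid–Mínguez says that $\pi$ has a rigid parameter exactly when $\pi$ is *square-irreducible*, meaning that $\pi\times\pi$ is irreducible. See [LM] and [Dro] for recent progress.

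The expected description comes from cluster theory. Points of the conormal variety are modules over a preprojective algebra $\Pi$, and rigid parameters correspond to modules with no self-extensions. Geiss, Leclerc and Schröer [GLS1] produce such modules by repeatedly mutating an explicit one. The *reachability conjecture* says that there are no others. Its counterpart for representations is the conjecture of Hernandez and Leclerc [HL] that every square-irreducible representation is a cluster monomial. The converse, that cluster monomials are square-irreducible, is a theorem [KKKO].

Reachability is a connectivity statement. It is known in finite and tubular type and, by other methods, for acyclic quivers [BMRRT]. The algebra $\Pi$ is wild once the infinitesimal parameter involves six or more consecutive exponents, and we know of no earlier connectivity theorem covering all of its rigid modules.

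### 1.2. Main result

Fix $N$, and consider the infinitesimal parameters $\lambda_d=\bigoplus_{i=1}^N d_i\,|\cdot|^i$. Let $\Sigma$ be the set of formal sums $\sum a_j\phi_j$, where the $a_j$ are positive real numbers and the $\phi_j$ correspond to indecomposable modules whose direct sum is rigid. It is a union of simplicial cones, in general infinitely many, and its integral points are the rigid parameters. The infinitesimal parameter extends to a map $\Sigma\to\mathbb R^N$ that is linear on each cone.

**Theorem A.** *For every $d\in\mathbb Z_{\geq0}^N$, the fibre of $\Sigma$ over $d$ is contractible.*

In particular, any two rigid modules of the same dimension vector are joined by a chain of rigid modules, after passing to multiples. The dimension vector is constant along the chain, and consecutive terms have no extensions with each other.

The theorem has a relative form. Let $Y=\bigoplus Y_i$ be a rigid module with pairwise non-isomorphic indecomposable summands, among them all the indecomposable projectives. Let $\Delta_Y$ be the simplicial complex of ways to enlarge $Y$ to a rigid module. Let $k(Y)$ be the corank of the Cartan matrix $(\dim\operatorname{Hom}(Y_i,Y_j))$, and let $n(Y)$ be the number of summands needed to make $Y$ maximal.

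**Theorem B.** *The complex $\Delta_Y$ is $(k(Y)-2)$-connected. In particular, the complex of all non-projective indecomposable rigid modules is $(\lfloor N/2\rfloor-2)$-connected. If $Y$ is reachable, $k(Y)\geq1$ and $n(Y)\geq2$, then $\Delta_Y$ is connected.*

### 1.3. Geometry

The proof generalizes the passage from $\phi_{\mathrm{KS}}$ to $\psi$. One has $\phi_{\mathrm{KS}}=\phi_1\oplus\phi_1$, and the projective module attached to $\psi$ is an extension of two modules in the conormal bundle of $\phi_1$ [GS]. Accordingly, the rank triangles of $\psi$ and its dual dominate those of $\phi_{\mathrm{KS}}$ and its dual.

We replace rank triangles by the vector of dimensions $\dim\operatorname{Hom}(M,G)$, where $G$ runs over a large finite set of test modules. These vectors lie in a rational polyhedral cone. The 2-Calabi–Yau duality of $\Pi$ shows that a non-rigid module always has a self-extension which strictly lowers this vector. The minimal points of the cone are therefore rigid, and the cone retracts onto them. Any finite part of $\Sigma$ consists of minimal points once enough test modules are used.

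### 1.4. Consequences

**Theorem C.**

1. *The reachability conjecture holds if and only if $\Delta_Y$ is connected for every reachable $Y$ with nonsingular Cartan matrix and $n(Y)\geq4$. For such $Y$ the number $n(Y)$ is even.*
2. *Every rigid parameter whose multisegment has no repeated segment is reachable. An irreducible representation with such a multisegment is square-irreducible if and only if its class is a cluster monomial.*

This falls short of the full reachability conjecture. The nonsingular case in (1) remains open, and Section 5.4 explains why our method does not reach it.

### Relation to earlier work

The analogue of Theorem A for surfaces is Harer's contractibility of the arc complex [Har]. The idea of proving connectivity by following the minimizers of a convex function was suggested by the work of Liu and Xu on Kollár valuations [LX]. Retracting a convex set onto its minimal points is a classical device in optimization [Pel]. Extremality of Arthur parameters for the closure order and its dual is used in [Lo] and [CHLLRX].

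Polyhedrality comes from a theorem of Fei [Fei]. Lemma 2.1 is the argument of Dehy and Keller [DK], and Lemma 3.1 is a form of a duality of Palu [Pal]. Lemma 5.1 is a version of the compatibility of Bongartz completion [Jas] with mutation [CWZ]. The induction on segments in Section 5.3 is close to those of Lapid–Shusterman [LS] and Lapid–Mínguez [LM]. The second sentence of Theorem C(2) uses the main equivalence of [LM].

## 2. Rigid parameters of general linear groups

### 2.1. Moduli space of Langlands parameters

For $\lambda_d$ as above, choose spaces $E_i$ of dimension $d_i$ and put
$$V=\bigoplus_i\operatorname{Hom}(E_i,E_{i+1}),\qquad H=\prod_i\mathrm{GL}(E_i).$$
An element $x\in V$ is a direct sum of graded Jordan blocks. Each block occupies an interval of degrees $[a,b]$ and is generated in degree $a$. These intervals form the multisegment of the orbit of $x$.

The conormal variety is
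$$\Lambda=\{(x,y)\in V\times V^*\mid [x,y]=0\},$$
where $y$ lowers degree by one. It is the variety of modules of dimension vector $d$ over the preprojective algebra $\Pi$ of type $A_N$. All modules below are finite-dimensional. We write $\hom$ and $\operatorname{ext}$ for the dimensions of $\operatorname{Hom}_\Pi$ and $\operatorname{Ext}^1_\Pi$.

A module $M$ is *rigid* if $\operatorname{ext}(M,M)=0$. This holds exactly when its orbit is open in $\Lambda$ [GLS1]. Thus rigid parameters correspond bijectively to isomorphism classes of rigid modules.

### 2.2. Rigid modules

A module is *basic* if its indecomposable summands are pairwise non-isomorphic. We write $\operatorname{add}M$ for the direct sums of summands of $M$. Maximal rigid modules are always taken to be basic. Put $r=N(N+1)/2$. We use the following known facts.

**(R1)** The algebra $\Pi$ is self-injective. There is an isomorphism $\operatorname{Ext}^1(M,M')\cong\operatorname{Ext}^1(M',M)^*$, natural in both variables [GLS2].

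**(R2)** A maximal rigid module $T=T_1\oplus\dots\oplus T_r$ has $r$ summands, among them the indecomposable projectives. If $\operatorname{ext}(M,T)=0$, then $M\in\operatorname{add}T$. Every module is the cokernel of an injection, and the kernel of a surjection, between modules in $\operatorname{add}T$ [GLS1].

**(R3)** Each non-projective summand of $T$ can be replaced in exactly one other way to give a maximal rigid module. This is *mutation*. The quiver of $\operatorname{End}(T)$ has no loops or 2-cycles. The matrix $(\hom(T_i,T_j))$ is invertible. The block of its inverse indexed by the non-projective summands is skew-symmetric, and up to sign it is the exchange matrix [GLS1].

Let $T^\circ$ be the standard maximal rigid module of [GLS3] for a reduced word adapted to the orientation of $V$. A rigid module is *reachable* if it lies in $\operatorname{add}T$ for some $T$ obtained from $T^\circ$ by mutations. Write $I(M)$ for the injective hull of $M$, and put $\Omega^{-1}M=I(M)/M$.

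**(R4)** The module $E_{[a,b]}$, consisting of one Jordan block with $y=0$, is reachable. If $M$ is reachable, so is $\Omega^{-1}M$.

Both statements in (R4) come from the mutation sequence of [GLS3, §13]. It passes through the modules $E_{[a,b]}$ and ends at $\Pi\oplus\Omega^{-1}T^\circ$, and $\Omega^{-1}$ commutes with mutation.

**Lemma 2.1.** *Let $T$ be maximal rigid. A rigid module $M$ is determined by the numbers $\hom(M,T_i)$. It is also determined by the numbers $\hom(T_i,M)$.*

*Proof.* Choose an exact sequence $0\to M\to T'\xrightarrow{p}T''\to0$ with $T',T''\in\operatorname{add}T$. Then
$$\hom(M,T_i)=\hom(T',T_i)-\hom(T'',T_i).$$
By (R3), these numbers determine the difference between the multiplicities of $T'$ and of $T''$. After adding identity maps, two rigid modules with the same numbers are therefore kernels of surjections between the same pair $T',T''$.

It now suffices to show that the orbit of $p$ under $\operatorname{Aut}T'\times\operatorname{Aut}T''$ is open in $\operatorname{Hom}(T',T'')$. Let $g\colon T'\to T''$. Since $M$ is rigid, $g|_M$ lifts to a map $M\to T'$. Since $\operatorname{ext}(T'',T')=0$, this lift extends to some $a\in\operatorname{End}T'$. Then $g-pa$ vanishes on $M$, so $g=pa+bp$ with $b\in\operatorname{End}T''$. Hence the orbit map has surjective differential. The second assertion is dual. ∎

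### 2.3. Stars and links

For a rigid module $M$, let $\sigma_M$ be the cone of formal nonnegative real combinations of its indecomposable summands. Then $\Sigma=\bigcup_M\sigma_M$. We give $\Sigma$ the weak topology, so every compact subset lies in finitely many cones. Each function $\hom(-,G)$ extends to $\Sigma$, linearly on every cone.

Let $Y=Y_1\oplus\dots\oplus Y_s$ be basic and rigid, with $\Pi\in\operatorname{add}Y$. Then $n(Y)=r-s$. Define
$$\operatorname{St}(Y)=\bigcup_{M\oplus Y\ \text{rigid}}\sigma_M,\qquad
w_Y=\big(\hom(-,Y_i)\big)_i\colon\operatorname{St}(Y)\to\mathbb R^s .$$
The simplices of $\Delta_Y$ are the nonzero basic modules $M$ with no summand in $\operatorname{add}Y$ and with $M\oplus Y$ rigid. Forgetting the coefficients of the $Y_i$ and rescaling gives a homotopy equivalence
$$\operatorname{St}(Y)\smallsetminus\sigma_Y\simeq\Delta_Y. \tag{1}$$

Let $K_Y$ be the quotient of $\mathbb R^s$ by the span of $w_Y(Y_1),\dots,w_Y(Y_s)$. Its dimension is $k(Y)$. Let
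$$\kappa\colon\operatorname{St}(Y)\to K_Y$$
be the map induced by $w_Y$. If $T$ is maximal rigid and contains $Y$, then $\kappa(\sigma_T)$ spans $K_Y$, by the invertibility in (R3).

If $I_i$ is the injective hull of the simple module at vertex $i$, then $\hom(M,I_i)=\dim M_i$. So $\operatorname{St}(\Pi)=\Sigma$, and $w_\Pi$ is the dimension vector.

## 3. Geometry of Hom vectors

### 3.1. Self-extensions

For any exact sequence $0\to M\to Z\to M'\to0$ and any module $G$,
$$\hom(Z,G)\leq\hom(M,G)+\hom(M',G), \tag{2}$$
with equality when $G$ is injective.

**Lemma 3.1.** *Let $T$ be maximal rigid, and suppose $M$ is not rigid. Then there is an exact sequence $0\to M\to Z\to M\to0$ with $\hom(Z,T)<2\hom(M,T)$.*

*Proof.* Suppose not. Then every map $u\colon M\to U$ with $U\in\operatorname{add}T$ extends over every self-extension of $M$. Equivalently,
$$u_*\colon\operatorname{Ext}^1(M,M)\to\operatorname{Ext}^1(M,U)$$
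is zero. By (R1), its transpose
$$u^*\colon\operatorname{Ext}^1(U,M)\to\operatorname{Ext}^1(M,M)$$
is also zero.

Choose $0\to M\xrightarrow{\iota}T'\to T''\to0$ with $T',T''\in\operatorname{add}T$, and let $\eta$ be its class. It gives an exact sequence
$$\operatorname{Hom}(M,T'')\longrightarrow\operatorname{Ext}^1(M,M)\longrightarrow\operatorname{Ext}^1(M,T').$$
The first map is $u\mapsto u^*\eta$ and the second is $\iota_*$. Both vanish, so $M$ is rigid, a contradiction. ∎

### 3.2. The cone of Hom vectors

Let $\mathcal G$ be a finite set of indecomposable modules. We say that $\mathcal G$ *tests* a rigid module $Y$ if it contains the indecomposable summands of $Y$ and of $\Omega^{-1}Y$. We assume throughout that $\mathcal G$ tests at least one maximal rigid module. In particular, it contains all the $I_i$.

Put
$$h(M)=\big(\hom(M,G)\big)_{G\in\mathcal G}\in\mathbb R^{\mathcal G}.$$
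For $z,z'\in\mathbb R^{\mathcal G}$, write $z\preceq z'$ if $z_G\leq z'_G$ for all $G$, with equality for $G=I_1,\dots,I_N$.

**Proposition 3.2.** *There is a rational convex polyhedral cone $\mathcal K\subset\mathbb R_{\geq0}^{\mathcal G}$ with the following properties.*

1. *It contains $h(M)$ for every module $M$.*
2. *For each rational $z\in\mathcal K$ there are an integer $n>0$ and a module $M$ with $h(M)\preceq nz$.*

*Proof.* Fix a maximal rigid module $T$. For $G\in\mathcal G$, consider the $\operatorname{End}(T)$-module $\operatorname{Hom}(T,G)$. A submodule $L$ has components $L_j\subset\operatorname{Hom}(T_j,G)$. For $\delta\in\mathbb R^r$ define
$$f_G(\delta)=\max_L\sum_j\delta_j\dim L_j,\qquad \ell_i(\delta)=\sum_j\delta_j\hom(T_j,I_i).$$
The function $f_G$ is the maximum of finitely many integral linear forms, one of which is zero. Also $f_{I_i}\geq\ell_i$.

Say that a map $\varphi\colon T''\to T'$ in $\operatorname{add}T$ has weight $\delta$ if $\delta_j$ is the multiplicity of $T_j$ in $T'$ minus its multiplicity in $T''$. Restricting $\operatorname{Hom}(\varphi,G)$ to submodules shows that
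$$\dim\ker\operatorname{Hom}(\varphi,G)\geq f_G(\delta). \tag{3}$$
Fei's theorem [Fei, Theorem 3.6] states that, for integral $\delta$, equality holds in (3) for a general map of weight $n\delta$, provided $n>0$ is sufficiently divisible.

Now set
$$\mathcal K=\{z\mid \exists\,\delta\in\mathbb R^r\colon\ z_G\geq f_G(\delta)\ \text{for all }G,\ \ z_{I_i}=\ell_i(\delta)\ \text{for all }i\}.$$
This is the projection of a rational polyhedral cone, so it is one too.

For (1), write $M$ as the cokernel of an injection $\varphi$ in $\operatorname{add}T$, of weight $\delta$. Then $\hom(M,G)\geq f_G(\delta)$ by (3), and $\hom(M,I_i)=\ell_i(\delta)$.

For (2), choose a rational $\delta$ witnessing $z\in\mathcal K$. Take $n$ sufficiently divisible and $\varphi$ general of weight $n\delta$, so that (3) is an equality for every $G\in\mathcal G$. The defining conditions give $f_{I_i}(\delta)=\ell_i(\delta)$. Hence each $\operatorname{Hom}(\varphi,I_i)$ is surjective, and $\varphi$ is injective. Its cokernel $M$ satisfies $\hom(M,G)=nf_G(\delta)\leq nz_G$, with equality for $G=I_i$. ∎

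If $G$ is a direct sum of members of $\mathcal G$, we write $z_G$ for the corresponding sum of coordinates. Suppose $\mathcal G$ tests $Y$, and define the linear form
$$e_Y(z)=z_Y+z_{\Omega^{-1}Y}-z_{I(Y)}.$$
The sequence $0\to Y\to I(Y)\to\Omega^{-1}Y\to0$ gives $e_Y(h(M))=\operatorname{ext}(M,Y)$.

**Lemma 3.3.** *The form $e_Y$ is nonnegative on $\mathcal K$. If $z\preceq z'$ in $\mathcal K$ and $e_Y(z')=0$, then $e_Y(z)=0$ and $z_{Y_i}=z'_{Y_i}$ for every summand $Y_i$ of $Y$.*

*Proof.* If $z\preceq z'$, then
$$e_Y(z')-e_Y(z)\geq z'_Y-z_Y\geq0 .$$
With Proposition 3.2(2), this gives $e_Y\geq0$ at rational points of $\mathcal K$, and so everywhere on $\mathcal K$. The same inequality then gives the second assertion. ∎

### 3.3. Minimal points are rigid

Let $\mathcal K^{\min}$ be the set of points of $\mathcal K$ that are minimal for $\preceq$.

**Proposition 3.4.** *There is a finite union of cones $\Sigma_{\mathcal G}\subset\Sigma$ which $h$ maps homeomorphically onto $\mathcal K^{\min}$. It contains $\sigma_T$ for every maximal rigid module $T$ tested by $\mathcal G$.*

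*Proof.* By (2) and Lemma 3.1, a module $M$ with $h(M)\in\mathcal K^{\min}$ is rigid. By Proposition 3.2(2), every rational point of $\mathcal K^{\min}$ has the form $h(M)/n$.

The set $\mathcal K^{\min}$ is a union of faces of $\mathcal K$. To see this, let $z$ be a minimal point in the relative interior of a face $\Phi$, and let $z'\in\Phi$. Then $z-\varepsilon z'\in\mathcal K$ for small $\varepsilon>0$. If $z'$ could be lowered inside $\mathcal K$, so could $z$.

Let $\Phi$ be a face contained in $\mathcal K^{\min}$. Choose modules $M_1,\dots,M_t$ whose Hom vectors span its extremal rays, and put $M=\bigoplus M_j$. Since $h(M)\in\Phi$, the module $M$ is rigid. Clearly $\Phi\subset h(\sigma_M)$. Conversely, because $\Phi$ is a face, the Hom vector of each summand of $M$ lies in $\Phi$. Thus $\Phi=h(\sigma_M)$. Let $\Sigma_{\mathcal G}$ be the union of these finitely many cones $\sigma_M$.

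The map $h$ is injective on $\Sigma$. Indeed, for two cones $\sigma,\sigma'$, the set of pairs $(u,u')\in\sigma\times\sigma'$ with $h(u)=h(u')$ is a rational polyhedral cone. By Lemma 2.1 its rational points satisfy $u=u'$, so all its points do. Hence $h\colon\Sigma_{\mathcal G}\to\mathcal K^{\min}$ is a bijection that is linear on finitely many closed cones. It is therefore a homeomorphism.

Finally, let $T$ be maximal rigid and tested by $\mathcal G$, and let $X\in\operatorname{add}T$. Suppose $z\in\mathcal K$ is rational and $z\preceq h(X)$. Choose $M$ with
$$h(M)\preceq nz\preceq h(X^{\oplus n}).$$
Lemma 3.3 gives $\operatorname{ext}(M,T)=0$ and $\hom(M,T_i)=\hom(X^{\oplus n},T_i)$ for all $i$. By (R2) and Lemma 2.1, $M\cong X^{\oplus n}$, so $z=h(X)$. The points of $\mathcal K$ below $h(X)$ form a rational polytope, so $h(X)$ is minimal. Since $\mathcal K^{\min}$ is closed, $h(\sigma_T)\subset\mathcal K^{\min}$. By injectivity of $h$, $\sigma_T\subset\Sigma_{\mathcal G}$. ∎

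### 3.4. The retraction

**Proposition 3.5.** *There is a continuous retraction $\rho\colon\mathcal K\to\mathcal K^{\min}$ with $\rho(z)\preceq z$ for all $z$.*

*Proof.* The set $P(z)=\{z'\in\mathcal K\mid z'\preceq z\}$ is a nonempty compact convex polytope. Let $\rho(z)$ be its unique point of least Euclidean norm. Since $\mathcal K$ lies in the nonnegative orthant, strictly lowering a point strictly lowers its norm. So $\rho(z)$ is minimal. If $z$ is minimal, then $P(z)=\{z\}$.

The polytope $P(z)$ is defined by a fixed system of linear inequalities whose right-hand sides depend linearly on $z$. By Hoffman's bound [Hof], such a polytope varies continuously in the Hausdorff metric wherever it is nonempty. Uniqueness of the point of least norm then makes $\rho$ continuous. ∎

As a first application, the relation between the rank triangles of $\phi_{\mathrm{KS}}$ and $\psi$ holds in general. Following [CFK], write $r_{ij}(C)$ for the entries of the rank triangle of an orbit $C$, and $\widehat C$ for its Zelevinsky dual.

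**Corollary 3.6.** *Let $C$ be any orbit with dimension vector $d$. There are an integer $n>0$ and a rigid orbit $C'$ with dimension vector $nd$ such that*
$$r_{ij}(C')\geq n\,r_{ij}(C)\quad\text{and}\quad r_{ij}(\widehat{C'})\geq n\,r_{ij}(\widehat C)\qquad\text{for all }i,j.$$

*Proof.* A path $p$ from $i$ to $j$ in $\Pi$ induces a map $I_j\to I_i$. Its kernel $G_p$ satisfies $\hom(M,G_p)=\dim M_j-\operatorname{rank}(p|_M)$. Let $\mathcal G$ include the summands of $G_p$ for all paths $p$ that use only $x$ or only $y$.

Let $M$ be a general point of $\Lambda_C$. The rational polytope $P(h(M))$ has a rational point minimizing the sum of the coordinates, and this point lies in $\mathcal K^{\min}$. It equals $h(M')/n$ for a rigid module $M'$. The orbit $C'$ attached to $M'$ has the stated properties. ∎

## 4. The main geometric result

Throughout this section $Y$ is as in Section 2.3.

**Theorem 4.1.**

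1. *For every closed convex polyhedron $Q\subset\mathbb R^s$, the space $w_Y^{-1}(Q)\subset\operatorname{St}(Y)$ is empty or contractible.*
2. *The complex $\Delta_Y$ is $(k(Y)-2)$-connected.*
3. *If $k(Y)=1$, then $\Delta_Y$ has at most two components. If it has two, then $\kappa$ does not take both signs on either of them.*

*Proof.* Let $f\colon S^j\to\operatorname{St}(Y)$ be continuous. Its image lies in the cones of finitely many maximal rigid modules containing $Y$. Choose $\mathcal G$ testing all of them. By Proposition 3.4, the image of $f$ lies in $\Sigma_{\mathcal G}$.

Put $\mathcal K_Y=\{z\in\mathcal K\mid e_Y(z)=0\}$, a convex cone. By Lemma 3.3, $\rho$ preserves $\mathcal K_Y$ and does not change the coordinates $z_{Y_i}$ on it. We obtain a continuous map
$$R=h^{-1}\circ\rho\colon\mathcal K_Y\to\operatorname{St}(Y)$$
satisfying
$$R\circ h\circ f=f,\qquad w_Y(R(z))=(z_{Y_i})_i. \tag{4}$$

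(1) Suppose $f$ takes values in $w_Y^{-1}(Q)$. Then $h\circ f$ takes values in the convex set $\{z\in\mathcal K_Y\mid (z_{Y_i})_i\in Q\}$, so it extends to a map of the disc into that set. Composing with $R$ extends $f$ to the disc inside $w_Y^{-1}(Q)$. Thus $w_Y^{-1}(Q)$, if nonempty, is weakly contractible. It is a polyhedral complex with the weak topology, so it is contractible.

(2) Put $k=k(Y)$. If $k\geq1$, then $Y$ is not maximal and $\Delta_Y$ is nonempty. Now let $0\leq j\leq k-2$, and suppose $f$ avoids $\sigma_Y$.

Let $\bar\kappa\colon\mathcal K_Y\to K_Y$ be the linear map given by the coordinates $z_{Y_i}$. Its image spans $K_Y$, by Section 2.3. The set
$$\mathcal U=R^{-1}\big(\operatorname{St}(Y)\smallsetminus\sigma_Y\big)$$
is open in $\mathcal K_Y$. By (4), it contains the image of $h\circ f$. It also contains every $z$ with $\bar\kappa(z)\neq0$, because $\kappa$ vanishes on $\sigma_Y$.

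Homotope $h\circ f$ inside $\mathcal U$ to a map that is affine on the simplices of a fine triangulation of $S^j$. Extend this map to the disc by coning to one further point of $\mathcal K_Y$. We may choose the images of the vertices and of the cone point generically, so that any $k$ or fewer of them have linearly independent images under $\bar\kappa$.

Each simplex of the disc has at most $j+2\leq k$ vertices. So $\bar\kappa$ does not vanish on the disc, and the disc lies in $\mathcal U$. Applying $R$ shows that $f$ is null-homotopic in $\operatorname{St}(Y)\smallsetminus\sigma_Y$. Now use (1) of Section 2.3.

(3) Identify $K_Y$ with $\mathbb R$. By part (1), each of $\kappa^{-1}(1)$ and $\kappa^{-1}(-1)$ is connected or empty. So $\kappa$ takes positive values on at most one component of $\Delta_Y$, and likewise for negative values. Every component contains a maximal simplex, on which $\kappa$ is not identically zero. Both assertions follow. ∎

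*Proof of Theorem A.* Apply Theorem 4.1(1) with $Y=\Pi$ and $Q=\{d\}$. The fibre is nonempty, since the open orbit in $V$ is rigid. ∎

## 5. Mutation of rigid parameters

### 5.1. Universal extensions

Let $U$ be rigid. An exact sequence
$$0\to U'\to Z\to E\to0$$
is a *universal extension of $E$ by $U$* if $U'\in\operatorname{add}U$ and $\operatorname{ext}(Z,U)=0$. One always exists: choose the extension so that $\operatorname{Hom}(U',U)\to\operatorname{Ext}^1(E,U)$ is surjective. The fibre product of two universal extensions splits in two ways, so $Z$ is unique up to summands in $\operatorname{add}U$.

For a maximal rigid module $T$, choose universal extensions $0\to U_i\to Z_i\to T_i\to0$. Let $T^U$ be the basic module with the same indecomposable summands as $U\oplus\bigoplus_i Z_i$.

**Lemma 5.1.**

1. *The module $T^U$ is maximal rigid, and $T^U=T$ if $U\in\operatorname{add}T$.*
2. *If $T$ and $T'$ differ by a mutation, then $T^U$ and $T'^U$ are equal or differ by a mutation.*
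3. *If $U$ and $E$ are reachable, then every universal extension of $E$ by $U$ is reachable.*

*Proof.* Put $Z=\bigoplus Z_i$ and $U'=\bigoplus U_i$. Consider the maps
$$\operatorname{Ext}^1(Z,Z)\to\operatorname{Ext}^1(Z,T)\to\operatorname{Ext}^1(U',T).$$
The first is injective because $\operatorname{ext}(Z,U')=0$. The second is injective because $T$ is rigid. Their composite factors through $\operatorname{Ext}^1(U',Z)=0$. Hence $U\oplus Z$ is rigid.

Choose a maximal rigid module $T^*$ with $U\oplus Z\in\operatorname{add}T^*$, and put $v(M)=(\hom(T^*_j,M))_j$. Then $v(T_i)=v(Z_i)-v(U_i)$. By Lemma 2.1, the $r$ vectors $v(T_i)$ are linearly independent. So for every subset $J\subset\{1,\dots,r\}$, the module $U\oplus\bigoplus_{i\in J}Z_i$ has at least $|J|$ distinct indecomposable summands.

Taking all indices shows that $T^U$ is maximal. If $U\in\operatorname{add}T$, we may take $Z_i=T_i$. This proves (1). Taking the indices of the $r-1$ summands common to $T$ and $T'$ proves (2).

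For (3), choose a sequence of mutations from a reachable maximal rigid module containing the summands of $U$ to one containing those of $E$. Apply $T\mapsto T^U$ to this sequence and use (1) and (2). ∎

### 5.2. Reduction of the problem

*Proof of Theorem B.* The first assertion is Theorem 4.1(2). The projectives at the vertices $i$ and $N+1-i$ have the same dimension vector. Hence $k(\Pi)\geq\lfloor N/2\rfloor$, which gives the second assertion.

For the last assertion, only the case $k(Y)=1$ remains. Let $T$ be a reachable maximal rigid module containing $Y$. By (R4), $T$ is joined by mutations to $\Pi\oplus\Omega^{-1}T$. By Lemma 5.1, $T$ is joined to
$$T'=(\Pi\oplus\Omega^{-1}T)^Y$$
by mutations that keep $Y$ fixed. Since $n(Y)\geq2$, the modules $T$ and $T'$ give simplices in the same component of $\Delta_Y$.

Choose a summand $T_i$ with $\kappa(T_i)\neq0$. Let $0\to Y'\to Z\to\Omega^{-1}T_i\to0$ be a universal extension by $Y$, so that $Z\in\operatorname{add}T'$. Pulling back along $I(T_i)\to\Omega^{-1}T_i$, and using that $I(T_i)$ is projective, gives an exact sequence
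$$0\to T_i\to Y'\oplus I(T_i)\to Z\to0.$$
Its middle term lies in $\operatorname{add}Y$. It stays exact under $\operatorname{Hom}(-,Y)$, because $\operatorname{ext}(Z,Y)=0$. Therefore $\kappa(Z)=-\kappa(T_i)$. So $\kappa$ takes both signs on one component, and $\Delta_Y$ is connected by Theorem 4.1(3). ∎

*Proof of Theorem C(1).* A principal block of an invertible matrix has the same corank as the complementary principal block of its inverse. By (R3), $k(Y)$ is thus the corank of a skew-symmetric matrix of size $n(Y)$. If $k(Y)=0$, then $n(Y)$ is even.

Suppose the reachability conjecture holds. By Lemma 5.1, any two maximal rigid modules containing $Y$ are joined by mutations that fix $Y$. So $\Delta_Y$ is connected whenever $n(Y)\geq2$.

Conversely, assume the stated connectivity. We first check that $\Delta_Y$ is connected for every reachable $Y$ with $n(Y)\geq2$. Given Theorem B, the only case left is $n(Y)=2$. The modules $M$ with $\operatorname{ext}(M,Y)=0$ form a Frobenius category whose stable category is 2-Calabi–Yau [BIRS]. It has a cluster-tilting object whose quiver has two vertices, and this quiver is acyclic by (R3). By [KR], the stable category is the cluster category of that quiver. Its cluster-tilting objects are connected by mutations [BMRRT].

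We now show by induction on $n(Y)$ that, for reachable $Y$, every maximal rigid module containing $Y$ is reachable. For $n(Y)\leq1$ this follows from (R3). Let $n(Y)\geq2$. There is a vertex $X$ of $\Delta_Y$ with $Y\oplus X$ reachable. For any such $X$, the inductive hypothesis shows that every maximal rigid module containing $Y\oplus X$ is reachable. In particular, $Y\oplus X'$ is reachable for every neighbour $X'$ of $X$. Since $\Delta_Y$ is connected, this covers all its vertices, and hence all its maximal simplices. Taking $Y=\Pi$ gives the conjecture. ∎

### 5.3. Multisegments without repeated segments

*Proof of Theorem C(2).* Let $M=(x,y)$ be rigid, and suppose the multisegment of $x$ has no repeated segment. We use induction on the number of segments.

Choose a segment $[a,b]$ with $a$ as large as possible, and then with $b$ as large as possible. Fix a decomposition of $x$ into graded Jordan blocks, and let $U$ be the sum of the blocks other than $[a,b]$.

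If $v$ generates any block, then $yv$ has degree less than $a$, so $yv\in U$. Since $y$ commutes with $x$, it follows that $yM\subset U$. Thus $U$ is a submodule, and we have an exact sequence
$$0\to U\to M\to E\to0,\qquad E=E_{[a,b]}. \tag{5}$$

Consider a nonzero graded map commuting with $x$ from a block $[a',b']$ of $M$ to $E$. It forces $a'\geq a$, hence $a'=a$. It then forces $b'\geq b$, hence $b'=b$. Since $[a,b]$ is not repeated, we conclude that $\operatorname{Hom}(U,E)=0$. Consequently $\operatorname{Hom}(M,E)=\operatorname{End}(E)=\mathbb C$, spanned by the projection in (5).

In the exact sequence
$$\operatorname{End}(M)\to\operatorname{Hom}(M,E)\to\operatorname{Ext}^1(M,U)\to\operatorname{Ext}^1(M,M)=0,$$
the first map is therefore surjective. So $\operatorname{ext}(M,U)=0$. By (R1) we also have the exact sequence
$$0=\operatorname{Hom}(U,E)\to\operatorname{Ext}^1(U,U)\to\operatorname{Ext}^1(U,M)=0,$$
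so $U$ is rigid.

By induction $U$ is reachable, and $E$ is reachable by (R4). The sequence (5) is a universal extension of $E$ by $U$. By Lemma 5.1(3), $M$ is reachable.

It remains to pass to representations. The complexified Grothendieck ring of representations with cuspidal support in $\{|\cdot|^1,\dots,|\cdot|^N\}$ is the coordinate ring of the upper unitriangular group of size $N+1$. Its cluster monomials are the dual semicanonical basis elements of the reachable rigid modules [GLS1, GLS3]. By [KKKO], each is the class of a square-irreducible representation. The dual semicanonical basis and the basis of irreducible representations are both unitriangular with respect to the standard modules. So the cluster monomial of $M=(x,y)$ is the class of the representation with parameter $x$.

Lapid and Mínguez prove that, for a multisegment without repeated segments, square-irreducibility is equivalent to rigidity [LM]. A square-irreducible representation with such a multisegment therefore has a reachable parameter, and its class is a cluster monomial. ∎

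### 5.4. The remaining case

The retraction $R$ produces a path between any two points of $\operatorname{St}(Y)$. That path gives a path in $\Delta_Y$ only if it avoids $\sigma_Y$. When $k(Y)>0$, the conserved quantity $\kappa$ keeps it away from $\sigma_Y$. When $k(Y)=0$, there is no such quantity, and we do not know whether $\sigma_Y$ can always be avoided. By Theorem C(1), this is exactly what separates the results above from the reachability conjecture.
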